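# EXACT ASYMPTOTICS OF THE MINIMAX RISK IN CHANGE-POINT ESTIMATION FROM INDIRECT OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We consider estimation of the location of a jump in an otherwise smooth function that is observed after convolution and in Gaussian white noise. For the classes of finite smoothness and the analytic classes of Goldenshluger, Tsybakov and Zeevi, and for every degree of ill-posedness $\beta\ge0$, we determine the minimax risk up to a factor $1+o(1)$. Only the order of the risk was known, and for $\beta\le 1/2$ the bounds of those authors differ by a logarithmic factor. If $\beta<1/2$, the risk is asymptotically that of a location model in which everything but the change-point is known, and one estimator attains it on all the classes. If $\beta\ge1/2$, it is asymptotically that of estimating a linear functional over a convex set. We evaluate the resulting constants for kernels with power tails.

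**1. Introduction.** Suppose that we observe

$$dY(x)=(\mathsf Kf)(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb R,\tag{1}$$

where $W$ is a two-sided Wiener process, $0<\varepsilon<1$, and $\mathsf Kf=K*f$. The kernel $K$ is known and its Fourier transform is of order $|\omega|^{-\beta}$ at infinity. The unknown $f\in\mathbb L_2(\mathbb R)$ is smooth except for one jump, of size at least $a$, at a point $\theta\in[0,1]$. For a class $\mathcal G$ of such functions put

$$R_\varepsilon[\hat\theta;\mathcal G]=\sup_{f\in\mathcal G}\{\mathbb E_f|\hat\theta-\theta|^2\}^{1/2},\qquad R^*_\varepsilon[\mathcal G]=\inf_{\hat\theta}R_\varepsilon[\hat\theta;\mathcal G].$$

Our goal is to find $R^*_\varepsilon[\mathcal G]$ up to a factor that tends to one as $\varepsilon\to0$. We write $\ell=\ln(1/\varepsilon)$ throughout.

For direct observations the order of the risk is $\varepsilon^2$ (Korostelev [13]). Neumann [15] studied density deconvolution under a Lipschitz condition. Goldenshluger, Tsybakov and Zeevi [9] treated model (1) on classes $\mathcal F_m$ of smoothness $m\ge1$ and on analytic classes $\mathcal A_\nu$. For $\beta>1/2$ they found the orders $\varepsilon^{(2m+2)/(2m+2\beta+1)}$ and $\varepsilon\ell^{\beta-1/2}$, respectively. For $0<\beta\le1/2$ their bounds differ by a power of $\ell$, and they conjectured that $\varepsilon^{2/(2\beta+1)}$ is the right order when $\beta<1/2$. Goldenshluger, Juditsky, Tsybakov and Zeevi [7, 8] then developed rate optimal and adaptive procedures in a periodic, sequence space version of the problem. All of these results concern the order of the risk, and we claim no novelty for the exponents.

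Finer results exist for parametric signals. Boysen, Bruns and Munk [1] give limit distributions for blurred step functions. For a jump or a cusp of known shape, Bayes estimators are asymptotically efficient and their limit is a functional of fractional Brownian motion; see Ibragimov and Hasminskii [11], Chernoyarov, Dachian and Kutoyants [2] and Kordzakhia et al. [12]. We know of no exact asymptotics for (1) when $f$ has an unknown nonparametric component.

Our main result, Theorem 1, gives such asymptotics for all $\beta$, $m$ and $\nu$, under the assumptions of [9] and no others. It identifies $R^*_\varepsilon[\mathcal G]$, up to $1+o(1)$, with the minimax risk of a simpler problem. In particular, it proves the conjecture of [9] and closes the gap at $\beta=1/2$. When $|\widehat K(\omega)|\sim\kappa|\omega|^{-\beta}$, Theorems 2 and 3 give the following equivalents of $R^*_\varepsilon$.

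| | $\mathcal F_m(a,L)$ | $\mathcal A_\nu(a,L)$ |
|---|---|---|
| $\beta>1/2$ | $\dfrac{C_{\beta,m}}{a}\,L^{\frac{2\beta-1}{2m+2\beta+1}}\Big(\dfrac\varepsilon\kappa\Big)^{\frac{2m+2}{2m+2\beta+1}}$ | $\sqrt{\beta-\tfrac12}\,\dfrac{\varepsilon}{a\kappa}\Big(\dfrac\ell\nu\Big)^{\beta-1/2}$ |
| $\beta=1/2$ | $\dfrac{\varepsilon}{a\kappa}\sqrt{\dfrac{m+1}{2m\ell}}$ | $\dfrac{\varepsilon}{a\kappa\sqrt{2\ell}}$ |
| $0\le\beta<1/2$ | $c_\beta\Big(\dfrac{\varepsilon}{a\kappa}\Big)^{2/(2\beta+1)}$ | $c_\beta\Big(\dfrac{\varepsilon}{a\kappa}\Big)^{2/(2\beta+1)}$ |

The constants $c_\beta$ and $C_{\beta,m}$ are defined by the Gaussian problems of Section 3. In general we have no closed form for them. For $m>1$ we enclose $C_{\beta,m}$ between explicit bounds whose ratio is less than $1.12$.

Several of our tools are classical. We use the likelihood ratio method of [11], the splitting of a Gaussian observation into two independent ones [14], hardest one-dimensional subproblems [3], and renormalization [5]. Efficiency of spectral cut-off estimators on analytic classes is familiar from other problems [10].

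Section 2 defines the classes. Section 3 introduces a pilot estimator and two benchmark problems. The estimators and the main results are in Section 4, comments are in Section 5, and proofs are in Section 6.

**2. Preliminaries.** Let $\widehat g(\omega)=\int g(x)e^{2\pi i\omega x}dx$ and $U_\theta=\mathbf 1_{[\theta,\infty)}$. For a locally absolutely continuous function $v$ define

$$\|v\|_*=\begin{cases}\|v'\|_\infty&\text{for }\mathcal F_1,\\ \int|\widehat{v'}(\omega)|\,|\omega|^{m-1}d\omega&\text{for }\mathcal F_m,\ m>1,\\ \big\{\int|\widehat{v'}(\omega)|^2e^{2\nu|\omega|}d\omega\big\}^{1/2}&\text{for }\mathcal A_\nu,\ \nu>0.\end{cases}$$

In the last two cases we require $v'\in\mathbb L_2(\mathbb R)$.

DEFINITION 1. Fix $a,L>0$. The class $\mathcal F_m(a,L)$ or $\mathcal A_\nu(a,L)$ consists of all $f\in\mathbb L_2(\mathbb R)$ of the form $f=AU_\theta+v$ with $\theta\in[0,1]$, $|A|\ge a$ and $\|v\|_*\le L$.

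These are the classes of [9], and $\mathcal G$ denotes any one of them. There is no upper bound on $|A|$.

ASSUMPTION K. The kernel $K$ is a finite signed measure, for instance a function in $\mathbb L_1(\mathbb R)$. For some $\beta\ge0$ and $\underline\kappa,\overline\kappa>0$,

$$\underline\kappa(1+\omega^2)^{-\beta/2}\le|\widehat K(\omega)|\le\overline\kappa(1+\omega^2)^{-\beta/2},\qquad\omega\in\mathbb R.$$

This is the assumption of [9], widened to include direct observations. It is in force throughout, and we put $k=|\widehat K|^2$. We call the cases $\beta>1/2$, $\beta=1/2$ and $\beta<1/2$ *regular*, *critical* and *singular*. The next condition is used only to evaluate constants.

CONDITION T. $|\omega|^\beta|\widehat K(\omega)|\to\kappa$ as $|\omega|\to\infty$.

Let $\Phi(M)=M^{m+1}$ for $\mathcal F_m$ and $\Phi(M)=Me^{\nu M}$ for $\mathcal A_\nu$. For a function $\psi$ write $\psi_M(x)=M\psi(Mx)$. We need four properties of the seminorm, with $M\ge1$.

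(I) If $\widehat q$ vanishes outside $[-M,M]$, then $\|q\|_*\le C\Phi(M)\|\widehat q\|_\infty$.

(II) If $\widehat\psi$ is smooth with compact support in $\{|\omega|\ge1\}$, then $\|\psi_M*v\|_\infty\le C_\psi\|v\|_*M/\Phi(M)$. If $\mathcal G\ne\mathcal F_1$, we also have $\int_{|\omega|>M}|\widehat{v'}(\omega)/\omega|\,d\omega\le C\|v\|_*M/\Phi(M)$.

(III) The seminorm is invariant under translation and reflection, and $\|\mu*v\|_*\le|\mu|(\mathbb R)\|v\|_*$ for a finite measure $\mu$.

(IV) There are smooth functions $G$ with $U_0-G\in\mathbb L_2(\mathbb R)$ and $\|G\|_*$ arbitrarily small.

Properties (I) and (III), and (II) for $\mathcal G\neq\mathcal F_1$, follow from the definitions and the Cauchy–Schwarz inequality. For $\mathcal F_1$, (II) follows by integration by parts, since the primitive of $\psi_M$ has $\mathbb L_1$ norm $C_\psi/M$. For (IV), take a smooth step whose derivative is a band-limited Schwartz function, and dilate it.

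Fix a smooth even function $\widehat\phi$, nonincreasing in $|\omega|$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put $\Delta(\omega)=\widehat\phi(\omega/2)-\widehat\phi(\omega)$. Then $\Delta\ge0$ is supported in $\{1\le|\omega|\le4\}$, and $\sum_{j\ge0}\Delta(2^{-j}\omega)=1-\widehat\phi(\omega)$.

We allow randomized estimators. By Jensen's inequality this does not change any minimax risk. In particular, we may *split* an observation. If $W'$ is an independent Wiener process, then $Y+b\varepsilon W'$ and $Y-b^{-1}\varepsilon W'$ are independent and carry the same signal. For any $\eta>0$ we can choose $b$ so that the second has noise level $(1+\eta)\varepsilon$. The first then has level $\tau\varepsilon$, where $\tau$ depends only on $\eta$.

A quantity is called *negligible* if it is $O(\varepsilon^p)$ for every $p$, uniformly in the unknown parameters.

**3. Pilot estimator and benchmark problems.** Let $\widehat\varphi=\Delta/\int\Delta$. The function $\varphi$ is even, $\varphi(0)=1$, and $1-|\varphi(x)|\ge c\min(1,x^2)$. Given $N\ge1$, let $\gamma_u\in\mathbb L_2(\mathbb R)$ solve $\mathsf K^*\gamma_u=-N\varphi'(N(\cdot-u))$, and define

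$$F(u)=\int\gamma_u\,dY,\qquad\tilde\theta=\arg\max_{u\in[0,1]}|F(u)|,\qquad\tilde A=F(\tilde\theta).\tag{2}$$

Thus $F$ is a probe functional of the kind used in [9], based on the first derivative.

LEMMA 1. *Let the noise level be $\tau\varepsilon$ with $\tau$ fixed. Let $N=N_\varepsilon$ be such that $e:=\ell\{N/\Phi(N)+\varepsilon N^{\beta+1/2}\}\to0$. Then, outside an event of negligible probability,*

$$|\tilde A-A|\le e,\qquad|A|\,|\tilde\theta-\theta|\le e/N.\tag{3}$$

*The location problem.* Let $\beta<1/2$ and $H=\beta+1/2$. Denote by $R^\circ(s)$ the minimax root mean squared error for $\theta$ in the model

$$dY=\mathsf K(U_\theta-U_0)\,dx+s\,dW,\qquad\theta\in[0,1].\tag{4}$$

Here $\theta$ is the only unknown. For a continuous centered Gaussian process $X$ with $X(0)=0$ and $\mathbb E\{X(x)-X(y)\}^2=D(x-y)$, put

$$Z_D=\frac{\int x\,e^{X(x)-D(x)/2}\,dx}{\int e^{X(x)-D(x)/2}\,dx}.$$

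Let $\mathsf P_H=(\mathbb EZ_D^2)^{1/2}$ for $D(x)=|x|^{2H}$, that is, for fractional Brownian motion. Set

$$c_\beta=\mathsf P_H\,d_\beta^{-1/(2\beta+1)},\qquad d_\beta=\int|\omega|^{-2\beta}\frac{\sin^2\pi\omega}{(\pi\omega)^2}\,d\omega=\frac{(2\pi)^{2\beta}}{\Gamma(2\beta+2)\cos\pi\beta}.$$

LEMMA 2. *As $s\to0$, $R^\circ(s)\asymp s^{1/H}$. Under Condition T, $R^\circ(s)\sim c_\beta(s/\kappa)^{1/H}$.*

*The linear problem.* Let $\beta\ge1/2$. Define

$$N=\begin{cases}\varepsilon^{-2/(2m+2\beta+1)}&\text{for }\mathcal F_m,\\ \ell/\nu&\text{for }\mathcal A_\nu,\end{cases}\qquad\Omega=\begin{cases}\infty&\text{if }\beta>1/2,\\ \varepsilon^{-1}\ell^{-6}&\text{if }\beta=1/2,\end{cases}\tag{5}$$

and put $r=\varepsilon N^{\beta-1/2}$ and $w=2\ell r$. Direct substitution shows that, for some $c>0$ and all small $\varepsilon$,

$$1/\Phi(N)\le r,\qquad wN\le\varepsilon^c,\qquad w^2N\Phi(N)\le\varepsilon^c.\tag{6}$$

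Let $K_\Omega\in\mathbb L_2(\mathbb R)$ have Fourier transform $|\widehat K(\omega)|\mathbf 1(|\omega|\le\Omega)$. Consider estimation of $t$ in the model

$$dX=(tK_\Omega+K_\Omega*v)\,dx+\sigma\,dW,\qquad t\in\mathbb R,\quad v\in\mathbb L_2(\mathbb R),\quad\|v\|_*\le L.\tag{7}$$

Here $t$ is the mass of a point source at a *known* position on a smooth background. Let $\rho(\sigma,L)$ be the minimax root mean squared error, and write $\rho_\varepsilon=\rho(\varepsilon,L)$. For fixed $\Omega$,

$$\rho(\lambda\sigma,\lambda L)=\lambda\rho(\sigma,L),\qquad\lambda>0.\tag{8}$$

LEMMA 3. *Let $I_\varepsilon=\int_{N<|\omega|\le\Omega}k(\omega)\,d\omega$.*

1. *We have $\rho_\varepsilon\asymp\varepsilon I_\varepsilon^{-1/2}$. This is of order $r$ if $\beta>1/2$ and of order $\varepsilon\ell^{-1/2}$ if $\beta=1/2$. There is a linear estimator $\tilde t$ whose bias and standard deviation are $O(\rho_\varepsilon)$ uniformly in $(t,v)$.*

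2. *We have $\rho_\varepsilon\sim\varepsilon I_\varepsilon^{-1/2}$, and a linear estimator attains this, in each of the following cases: $\mathcal G=\mathcal A_\nu$; $\beta=1/2$ and $m>1$; $\beta=1/2$, $m=1$ and Condition T holds.*

The remaining case is $\mathcal F_m$ with $\beta>1/2$. Model (7) makes sense for any even weight $k\asymp(1+\omega^2)^{-\beta}$, and we write $\rho[k]$ to show the dependence on $k$. Adding noise shows that $\rho[k]$ is nonincreasing in $k$. Hence, with $k_\lambda(\omega)=(\lambda^2+\omega^2)^{-\beta}$, the limit

$$C_{\beta,m}=\lim_{\lambda\downarrow0}\rho[k_\lambda](1,1)$$

exists. It depends only on $\beta$ and $m$.

LEMMA 4. *Let $\mathcal G=\mathcal F_m$ and $\beta>1/2$. Then $0<C_{\beta,m}<\infty$, and under Condition T*

$$\rho_\varepsilon\sim C_{\beta,m}L^{(2\beta-1)/(2m+2\beta+1)}(\varepsilon/\kappa)^{(2m+2)/(2m+2\beta+1)}.$$

*If $m>1$, then $(4/5)^{1/2}\,\overline C\le C_{\beta,m}\le\overline C$, where*

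$$\overline C^{\,2}=\frac{(m+1)(2\beta-1)}{2(m+2\beta)}\left\{\frac{(m+1)(2m+2\beta+1)}{8\pi^2(m+2\beta)}\right\}^{(2\beta-1)/(2m+2\beta+1)}.$$

**4. Estimation procedures and main results.** In the singular case take $N=1/\varepsilon$ and compute $\tilde A$ from (2). Let $V_u=U_u-\phi_N*U_u$ be the step with its low frequencies removed. Define

$$S(u)=\int(\mathsf KV_u)\,dY,\qquad\hat\theta_{\rm s}=\frac{\int_{-1}^2u\exp\{\tilde AS(u)/\varepsilon^2\}\,du}{\int_{-1}^2\exp\{\tilde AS(u)/\varepsilon^2\}\,du}.\tag{9}$$

This estimator depends only on $K$ and $\varepsilon$.

In the regular and critical cases fix $\eta>0$ and proceed in three steps.

1. Split $Y$ into $Y_1$ and $Y_2$, where $Y_2$ has noise level $(1+\eta)\varepsilon$. Compute $\tilde\theta$ and $\tilde A$ from $Y_1$, with $N$ as in (5).

2. Translate $Y_2$ so that $\tilde\theta$ moves to the origin, and apply the Fourier multiplier $|\widehat K|/\widehat K$. Keep the component in the subspace of even functions with spectrum in $[-\Omega,\Omega]$. Replace the orthogonal component by fresh white noise of the same level.

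3. Treat the result as an observation from (7) with noise level $(1+\eta)\varepsilon$ and radius $(1+\eta)L$. By (8), that problem has an estimator with maximal risk at most $(1+\eta)^2\rho_\varepsilon$. Let $\hat t$ be its projection on $[-w,w]$, and let $\hat\theta_\eta$ be the projection of $\tilde\theta-\hat t/\tilde A$ on $[0,1]$.

THEOREM 1. *Let Assumption K hold, and let $\mathcal G$ be any of the classes $\mathcal F_m(a,L)$, $m\ge1$, or $\mathcal A_\nu(a,L)$, $\nu>0$.*

1. Regular and critical cases: *If $\beta\ge1/2$, then*
$$R^*_\varepsilon[\mathcal G]\sim\rho_\varepsilon/a,$$
*and $R_\varepsilon[\hat\theta_\eta;\mathcal G]\le\{(1+\eta)^2+o(1)\}\rho_\varepsilon/a$ for every $\eta>0$.*

2. Singular case: *If $0\le\beta<1/2$, then*
$$R^*_\varepsilon[\mathcal G]\sim R_\varepsilon[\hat\theta_{\rm s};\mathcal G]\sim R^\circ(\varepsilon/a).$$

The next two theorems follow by substituting Lemmas 2–4 in Theorem 1.

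4.1. *Functional class $\mathcal F_m$.*

THEOREM 2. *Let Assumption K and Condition T hold, and let $m\ge1$.*

1. Regular case: *If $\beta>1/2$, then*
$$R^*_\varepsilon[\mathcal F_m]\sim C_{\beta,m}\,a^{-1}L^{(2\beta-1)/(2m+2\beta+1)}(\varepsilon/\kappa)^{(2m+2)/(2m+2\beta+1)}.$$

2. Critical case: *If $\beta=1/2$, then*
$$R^*_\varepsilon[\mathcal F_m]\sim\frac{\varepsilon}{a\kappa}\Big(\frac{m+1}{2m\ell}\Big)^{1/2}.$$

3. Singular case: *If $0\le\beta<1/2$, then*
$$R^*_\varepsilon[\mathcal F_m]\sim c_\beta\Big(\frac{\varepsilon}{a\kappa}\Big)^{2/(2\beta+1)}.$$

*Under Assumption K alone, the three relations hold with $\asymp$ in place of $\sim$ and with $\kappa=1$.*

The last assertion contains the conjecture of [9]. For direct observations we have $\beta=0$ and $\kappa=d_0=1$. Rubin and Song [16] proved that $\mathsf P_{1/2}^2=16\zeta(3)$, so in this case $R^*_\varepsilon[\mathcal F_m]\sim4\sqrt{\zeta(3)}\,\varepsilon^2/a^2$.

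4.2. *Functional class $\mathcal A_\nu$.*

THEOREM 3. *Let Assumption K hold.*

1. Regular and critical cases: *If $\beta\ge1/2$, then $R^*_\varepsilon[\mathcal A_\nu]\sim\varepsilon/(aI_\varepsilon^{1/2})$. Under Condition T this becomes*
$$R^*_\varepsilon[\mathcal A_\nu]\sim\begin{cases}(\beta-1/2)^{1/2}(a\kappa)^{-1}\varepsilon\,(\ell/\nu)^{\beta-1/2}&\text{if }\beta>1/2,\\ (a\kappa)^{-1}\varepsilon\,(2\ell)^{-1/2}&\text{if }\beta=1/2.\end{cases}$$

2. Singular case: *If $0\le\beta<1/2$, then $R^*_\varepsilon[\mathcal A_\nu]\asymp\varepsilon^{2/(2\beta+1)}$. Under Condition T, $R^*_\varepsilon[\mathcal A_\nu]\sim c_\beta\{\varepsilon/(a\kappa)\}^{2/(2\beta+1)}$.*

**5. Discussion.** 1. In the singular case it costs nothing, to first order, not to know $A$ and $v$. The single estimator (9) is asymptotically minimax, with the exact constant, for all $a$, $L$, $m$ and $\nu$.

2. In the critical case smoothness affects the constant but not the rate. Each octave of frequencies up to about $1/\varepsilon$ carries the same information on $\theta$. The smooth component can mask the octaves below $\varepsilon^{-1/(m+1)}$, which leaves a fraction $m/(m+1)$ of them.

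3. Taking the even part in step 2 is what removes the unknown amplitude. The even part of a centered step is constant, so the error in $\tilde A$ does not enter the linear problem. If we subtracted $\tilde AU_{\tilde\theta}$, the remainder would be too large to ignore on $\mathcal F_m$ in the regular case.

4. Some questions remain. The constant $C_{\beta,m}$ is the minimax risk, over all estimators, for a linear functional, and we do not have a formula for it. Accordingly, step 3 is not explicit on $\mathcal F_m$ when $\beta>1/2$. In the cases listed in part 2 of Lemma 3, an explicit linear rule can be used. For $\beta\ge1/2$ our estimator depends on the class, and we do not study adaptation.

**6. Proofs and auxiliary results.** Constants $C$ and $c$ may depend on the kernel, the class and $\eta$. They never depend on $\varepsilon$ or on the unknown parameters. We use three standard facts.

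(G) Let $X$ be a continuous centered Gaussian process on an interval of length at most one, with $\mathbb EX(x)^2\le\sigma^2$ and $\mathbb E\{X(x)-X(y)\}^2\le\sigma^2|x-y|$. Then $\mathbb P(\sup|X|>z)\le Ce^{-cz^2/\sigma^2}$. This follows from the inequalities of Dudley and Borell ([17], Corollary 2.2.8 and Proposition A.2.1).

(B) Suppose that $t\in[-b,b]$ is estimated from one $\mathcal N(t,1/Q)$ observation. The minimax mean squared error is at least $(Q+\pi^2b^{-2})^{-1}$, by the van Trees inequality [6]. It is also at least $\frac45(Q+b^{-2})^{-1}$ [4].

(TV) Two white noise observations of level $\varepsilon$, with signals $g_1$ and $g_2$, are at total variation distance at most $\|g_1-g_2\|_2/\varepsilon$.

PROOF OF LEMMA 1. We have $F(u)=A\varphi(N(u-\theta))+E(u)$, where $E$ is the sum of $-\int v(x)N\varphi'(N(x-u))\,dx$ and a smooth stationary Gaussian process. By (II), the first summand and its derivative divided by $N$ are $O(N/\Phi(N))$. The $j$th derivative of the second has variance at most $C\varepsilon^2N^{2\beta+1+2j}$. Apply (G), after rescaling, on $O(N)$ intervals of length $1/N$, with $z$ of order $\ell^{2/3}\sigma$. Since $N\le\varepsilon^{-2}$, outside an event of negligible probability

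$$e_0:=\sup_{[0,1]}(|E|+|E'|/N)\le C\ell^{-1/3}e.$$

Put $x=N(\tilde\theta-\theta)$. The inequality $|F(\tilde\theta)|\ge|F(\theta)|$ gives $|A|(1-|\varphi(x)|)\le2e_0$. Hence $x$ is small, $\varphi(x)>1/2$, and both $F(\tilde\theta)$ and $F(\theta)$ have the sign of $A$. The same inequality now gives

$$c|A|x^2\le|A|(1-\varphi(x))\le|E(\tilde\theta)-E(\theta)|\le e_0|x|.$$

Thus $|Ax|\le Ce_0$ and $|\tilde A-A|\le3e_0$, and (3) follows for small $\varepsilon$. $\square$

The next lemma adapts the method of [11] to processes that need not be log-likelihoods.

LEMMA 5. *Let $1/2\le H<1$, $p\ge1$, $T_n\to\infty$ and $m_n(x)=\min(|x|,T_n)^{2H}$. Let $\mathcal I_n\subset[-T_n^p,T_n^p]$ be intervals whose endpoints tend to $-\infty$ and $+\infty$. Let $X_n$ be continuous centered Gaussian processes with $X_n(0)=0$ and $\mathbb E\{X_n(x)-X_n(y)\}^2=D_n(x-y)$, and let $\mu_n$ be continuous functions. Assume that*

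$$D_n\le Cm_n\quad\text{and}\quad\mu_n\ge c_0m_n-C\quad\text{on }\mathcal I_n,$$

*and that $D_n\to D$ and $\mu_n\to D/2$ locally uniformly. Let $\lambda_n\in[1/2,2]$ be random variables that tend to 1 in probability. With $\Lambda_n=X_n-\mu_n$, put*

$$Z_n=\int_{\mathcal I_n}xe^{\lambda_n\Lambda_n(x)}dx\Big/\int_{\mathcal I_n}e^{\lambda_n\Lambda_n(x)}dx.$$

*Then $\mathbb EZ_n^2\to\mathbb EZ_D^2<\infty$.*

PROOF. For $x\in\mathcal I_n$ with $|x|\ge1$ we have $m_n(x)\ge|x|^{1/p}$. For large $y\le T_n^p$ consider the event

$$\Lambda_n\le-\tfrac12c_0m_n\ \text{ on }\mathcal I_n\setminus[-y,y],\qquad\Lambda_n\ge-\tfrac14c_0m_n(y)\ \text{ on }[-1,1].$$

Cover $\mathcal I_n\setminus[-y,y]$ by unit intervals. On each of them $m_n$ varies by at most a factor of 4, and (G) applies with $\sigma^2$ and $z$ both of order $m_n$. Apply (G) on $[-1,0]$ and $[0,1]$ as well. Summing, we find that the event fails with probability at most $C\exp(-cy^{1/p})$. On the event,

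$$\frac{\int_{\mathcal I_n\setminus[-y,y]}|x|e^{\lambda_n\Lambda_n}dx}{\int_{-1}^1e^{\lambda_n\Lambda_n}dx}\le\int_{|x|>y}|x|e^{-c_0|x|^{1/p}/8}dx\le C\exp(-cy^{1/p}).$$

Let $Z_{n,y}$ be defined as $Z_n$, but with integration over $\mathcal I_n\cap[-y,y]$. On the event, $|Z_n-Z_{n,y}|\le C\exp(-cy^{1/p})$. For $y>T_n^p$ we have $Z_n=Z_{n,y}$. Since $|Z_{n,y}|\le y$, the variables $Z_n^2$ are uniformly integrable. The same bounds hold for the limit process, with $T=\infty$ and $p=1$.

For fixed $y$, the covariances converge and Kolmogorov's criterion gives tightness. Hence $\lambda_n\Lambda_n$ converges weakly in $C[-y,y]$ to $X-D/2$, and $Z_{n,y}$ converges in law to the truncated version of $Z_D$. Letting $y\to\infty$ shows that $Z_n$ converges in law to $Z_D$, and the second moments converge by uniform integrability. $\square$

PROOF OF LEMMA 2. Put $\delta=s^{1/H}$. In model (4), the log-likelihood ratio of $\theta+\delta x$ to the true value $\theta$ is $X(x)-D^{(0)}(x)/2$. Here $X$ is a centered Gaussian process whose increments have variance

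$$D^{(0)}(x)=\delta^{-2H}\int k(\omega)\frac{\sin^2(\pi\omega\delta x)}{(\pi\omega)^2}\,d\omega.\tag{10}$$

Assumption K gives $D^{(0)}(x)\le C|x|^{2H}$ for all $x$. Restricting the integral to $|\omega|\ge1/|\delta x|$ gives $D^{(0)}(x)\ge c|x|^{2H}$ for $|\delta x|\le2$. The square root of $D^{(0)}$ is even and subadditive, so these functions are locally equicontinuous. Thus every sequence $s_n\to0$ has a subsequence along which $D^{(0)}$ converges locally uniformly to some $D$. We claim that along it

$$R^\circ(s_n)^2/\delta_n^2\to\mathbb EZ_D^2.\tag{11}$$

Use Lemma 5 with $T_n=1/\delta_n$, $p=2$ and $\lambda_n=1$. For the upper bound, apply it to the posterior mean under the uniform prior on $[-1,2]$, at arbitrary points $\theta_n\in[0,1]$. For the lower bound, apply it to the Bayes estimator under the uniform prior on $[0,1]$, at each fixed $\theta\in(0,1)$. Then integrate over $\theta$ and use Fatou's lemma. This proves (11).

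By (11), $R^\circ(s)=O(\delta)$. Since $D^{(0)}(1)\le C$, the two-point bound with $\theta\in\{0,\delta\}$ gives $R^\circ(s)\ge c\delta$. Under Condition T, dominated convergence in (10) gives $D(x)=\kappa^2d_\beta|x|^{2H}$. By self-similarity, $\mathbb EZ_D^2=(\kappa^2d_\beta)^{-1/H}\mathsf P_H^2$. $\square$

PROOF OF LEMMA 3. Note that $I_\varepsilon\asymp N^{1-2\beta}$ if $\beta>1/2$ and $I_\varepsilon\asymp\ell$ if $\beta=1/2$.

Let $\widehat\psi$ be real and even, vanish for $|\omega|>\Omega$, and have integral one. Integrating the function with Fourier transform $\widehat\psi/|\widehat K|$ against $dX$ gives a linear estimator with bias $\langle v,\psi\rangle$ and variance $\varepsilon^2\int\widehat\psi^2/k$. First take

$$\widehat\psi(\omega)=b_0|\omega|^{-2\beta}\sum_{j\ge0:\ 2^{j+2}N\le\Omega}\Delta\Big(\frac{\omega}{2^jN}\Big),$$

where $b_0\asymp1/I_\varepsilon$ is the normalizing constant. The variance is of order $\varepsilon^2/I_\varepsilon$. If $\beta=1/2$ and Condition T holds, it is equivalent to $\varepsilon^2/I_\varepsilon$, because $1/b_0\sim2\ln(\Omega/N)\sim I_\varepsilon/\kappa^2$. Applying (II) to each term bounds the bias by

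$$CN^{1-2\beta}/\{I_\varepsilon\Phi(N)\}.\tag{12}$$

If $\mathcal G\ne\mathcal F_1$, we may instead take $\widehat\psi=k\mathbf 1(N<|\omega|\le\Omega)/I_\varepsilon$. The variance is then exactly $\varepsilon^2/I_\varepsilon$, and the second part of (II) again gives (12). By (5), the bound (12) is $O(\varepsilon I_\varepsilon^{-1/2})$ in all cases. It is $o(\varepsilon I_\varepsilon^{-1/2})$ if $\beta=1/2$ or $\mathcal G=\mathcal A_\nu$.

For the lower bound take $\widehat v=-t\mathbf 1_{[-M,M]}$. By (I), this is admissible for $|t|\le c/\Phi(M)$. The resulting subproblem is that of a bounded normal mean, and (B) gives

$$\rho_\varepsilon^{-2}\le\varepsilon^{-2}\int_{M<|\omega|\le\Omega}k\,d\omega+C\Phi(M)^2.$$

For $\mathcal F_m$ take $M=N$. Then $\Phi(M)^2=r^{-2}$, which is $O(I_\varepsilon/\varepsilon^2)$ if $\beta>1/2$ and $o(I_\varepsilon/\varepsilon^2)$ if $\beta=1/2$. For $\mathcal A_\nu$ take $M=N-\sqrt N$. Then the integral is equivalent to $I_\varepsilon$, and $\Phi(M)^2\le N^2e^{-2\nu\sqrt N}\varepsilon^{-2}=o(I_\varepsilon/\varepsilon^2)$. $\square$

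PROOF OF LEMMA 4. 1. *Scaling and the upper bound.* Let $M=(L/\varepsilon)^{2/(2m+2\beta+1)}$. The substitution $v(x)=LM^{-m}v_1(Mx)$, $t=LM^{-m-1}t_1$ shows that

$$\rho[k_\lambda](\varepsilon,L)=LM^{-m-1}\rho[k_{\lambda/M}](1,1).$$

Therefore, for every fixed $\lambda>0$,

$$\rho[k_\lambda](\varepsilon,L)\sim C_{\beta,m}LM^{-m-1},\tag{13}$$

and Lemma 3, whose proof uses only the weight $k$, gives $0<C_{\beta,m}<\infty$. Also, multiplying $k$ by $\kappa^2$ amounts to replacing $\varepsilon$ by $\varepsilon/\kappa$. Under Condition T, for any $\eta\in(0,1)$ we have $k\ge(1-\eta)\kappa^2k_\lambda$ when $\lambda$ is large. Monotonicity and (13) give the required upper bound on $\rho_\varepsilon$.

2. *The lower bound.* For any $\eta>0$ we have $k\le(1+\eta)\kappa^2k^*$, where $k^*=(1+b)k_1$ and $b\ge0$ is smooth, even and compactly supported. By (13), it suffices to prove that

$$\rho[k_1](\varepsilon,L)\le(1+o(1))\,\rho[k^*](\varepsilon,L).\tag{14}$$

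Write model (7) with weight $k$ in the equivalent form $y=t\delta_0+v+\varepsilon\xi$. This means that we observe $y(\psi)=t\psi(0)+\langle v,\psi\rangle+\varepsilon\xi(\psi)$ for all $\psi$ with $\mathbb E\xi(\psi)^2=\int|\widehat\psi|^2/k<\infty$.

Fix a new $\eta>0$. Split an observation with weight $k_1$ into $y_1$ and $y_2$, where $y_2$ has level $(1+\eta)\varepsilon$. Compute $\tilde t$ from $y_1$ and put $t'=t-\tilde t$. By Lemma 3, $|t'|\le w$ outside an event of negligible probability.

We shall transform $y_2-\tilde t\delta_0$ into an observation with weight $k^*$, level $(1+2\eta)\varepsilon$ and parameters $(t',v^*)$. The pair $(t',v^*)$ will be independent of the new noise. Outside an event of negligible probability we shall have $v^*\in\mathbb L_2(\mathbb R)$ and $\|v^*\|_*\le(1+2\eta)L$. Apply a nearly minimax rule to the new observation, project it on $[-w,w]$, and add $\tilde t$. By (8), the resulting estimator of $t$ has risk at most $(1+2\eta+o(1))\rho[k^*](\varepsilon,L)$, which proves (14). It remains to construct the transformation.

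If $m>1$, apply the multiplier $(1+b)^{-1/2}$ and add noise to reach the stated level. Then $\widehat{v^*}=(1+b)^{-1/2}\widehat v+t'\{(1+b)^{-1/2}-1\}$, so $\|v^*\|_*\le L+C|t'|$.

If $m=1$, this multiplier need not be a contraction, so we localize in space. Let $\chi_1$ be the Fourier transform of a smooth, even, compactly supported probability density. Put $\chi_0(x)=n^{-1}\sum_{j=1}^n\chi_1(2^{-j}x)$. Since $\sum_j|2^{-j}x\chi_1'(2^{-j}x)|$ is bounded, we can fix $n$ so large that $|\chi_0(x)|+|x\chi_0'(x)|\le1+\eta$ for all $x$. Let $\chi(x)=\chi_0(\varepsilon x)$.

Choose a smooth compactly supported $\psi_0$ with $\psi_0(0)=0$ and $\int\psi_0=1$, and put $\tilde v=y_1(\psi_0)$. Outside an event of negligible probability, $|\tilde v-v(0)|\le C$. In law, the noise of $y_2$ is $(1+\eta)\varepsilon(\xi^*+\xi^\circ)$. Here $\xi^*$ corresponds to the weight $k^*$, and $\xi^\circ$ is an independent smooth stationary process with the bounded, compactly supported spectral density $1/k_1-1/k^*$. Then

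$$\chi\cdot(y_2-\tilde t\delta_0-\tilde v)=t'\delta_0+v^*+(1+\eta)\varepsilon\chi\xi^*,\qquad v^*=\chi\cdot\{v-\tilde v+(1+\eta)\varepsilon\xi^\circ\}.$$

By (G), outside an event of negligible probability, $|\xi^\circ(x)|+|(\xi^\circ)'(x)|\le\ell(1+|x|)^{1/2}$ for all $x$. Using $|v(x)-v(0)|\le L|x|$, we obtain $v^*\in\mathbb L_2(\mathbb R)$ and

$$\|v^*\|_*\le L\sup_x(|\chi|+|x\chi'|)+C\varepsilon+C\ell\varepsilon^{1/2}\le(1+2\eta)L.$$

Finally, $\widehat\chi$ is an even probability density on $[-C\varepsilon,C\varepsilon]$, and $\ln k^*$ is Lipschitz. Jensen's inequality gives

$$\mathbb E\xi^*(\chi\psi)^2=\int\frac{|\widehat\chi*\widehat\psi|^2}{k^*}\le\int|\widehat\psi|^2\Big(\widehat\chi*\frac1{k^*}\Big)\le(1+C\varepsilon)\int\frac{|\widehat\psi|^2}{k^*}.$$

Adding an independent Gaussian process therefore turns $(1+\eta)\varepsilon\chi\xi^*$ into noise with weight $k^*$ and level exactly $(1+2\eta)\varepsilon$. This completes the proof of (14).

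3. *Explicit bounds for $m>1$.* Let $\varepsilon=L=1$, and now define $M$ by

$$M^{2m+2\beta+1}=\frac{(m+1)(2m+2\beta+1)}{8\pi^2(m+2\beta)}.$$

Put $z(\omega)=\min\{1,(|\omega|/M)^{m+2\beta}\}$, $Q_j=\int|\omega|^{-2\beta}z^j\,d\omega$ and $b_1^{-1}=2\pi\int(1-z)|\omega|^m\,d\omega$. Elementary integration gives

$$b_1^{-1}=M^{-m-2\beta}/(2\pi),\qquad Q_1=Q_2+b_1^{-2}=\overline C^{\,-2}.$$

The linear estimator with $\widehat\psi=|\omega|^{-2\beta}z/Q_1$ has bias at most $\sup_\omega\widehat\psi(\omega)/(2\pi|\omega|^m)=1/(b_1Q_1)$. Its variance under $k_\lambda$ tends to $Q_2/Q_1^2$ as $\lambda\downarrow0$. Hence $C_{\beta,m}^2\le1/Q_1$. Conversely, $\widehat v=-t(1-z)$ is admissible for $|t|\le b_1$, and the Fisher information in this subproblem is at most $Q_2$. By (B), $C_{\beta,m}^2\ge4/(5Q_1)$. $\square$

The last lemma controls the linearization error. Its low frequencies are absorbed by the smooth component, and its high frequencies cannot be detected.

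LEMMA 6. *Let $\beta\ge1/2$ and $|\widehat q(\omega)|\le Cw\min(1,w|\omega|)$. Write $q=q_0+q_1$, where $\widehat q_0=\widehat q\,\mathbf 1_{[-N,N]}$. Then $\|q_0\|_*=o(1)$ and $\|K_\Omega*q_1\|_2=O(\varepsilon\ell^{-4})$, uniformly in $q$.*

PROOF. By (I) and (6), $\|q_0\|_*\le Cw^2N\Phi(N)\to0$. If $\beta>1/2$, choose $0<\alpha<\min(1,\beta-1/2)$. Then

$$\|K_\Omega*q_1\|_2^2\le Cw^{2+2\alpha}\int_N^\infty\omega^{2\alpha-2\beta}d\omega\le C\varepsilon^2\ell^2(wN)^{2\alpha},$$

and (6) applies. If $\beta=1/2$, then $\|K_\Omega*q_1\|_2^2\le Cw^4\Omega^2\le C\varepsilon^2\ell^{-8}$. $\square$

PROOF OF THEOREM 1. 1. *The upper bound for $\beta\ge1/2$.* By (6), Lemma 1 applies with $e\le wN$. The event where (3) fails contributes a negligible amount to the risk. We therefore condition on $Y_1$ and assume (3).

Put $h=\theta-\tilde\theta$ and $t=-Ah$. Then $|t|\le w$ and $|h|\le w/a$. Let $b_h$ be the uniform density on $[-|h|,|h|]$; if $h=0$, the terms containing it are zero. The even part of $U_h$ is $1/2-hb_h$ almost everywhere. Hence the even part of $f(\cdot+\tilde\theta)$ is $tb_h+\bar v$, where $\bar v$ is the even part of $A/2+v(\cdot+\tilde\theta)$. We have $\bar v\in\mathbb L_2(\mathbb R)$, and $\|\bar v\|_*\le L$ by (III).

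Translations and unimodular multipliers preserve white noise. Step 2 of the procedure therefore produces a white noise observation of level $(1+\eta)\varepsilon$ with signal

$$K_\Omega*(tb_h+\bar v)=tK_\Omega+K_\Omega*(\bar v+q_0)+K_\Omega*q_1,\qquad\widehat q=t(\widehat b_h-1).$$

Lemma 6 applies to $q$. Thus $\|\bar v+q_0\|_*\le(1+\eta)L$ for small $\varepsilon$. By (TV), deleting the last term changes the law of the observation by $O(\ell^{-4})$ in total variation. Since $|\hat t-t|\le2w$, and $w^2\le C\ell^3\rho_\varepsilon^2$ by Lemma 3,

$$\mathbb E\{(\hat t-t)^2\mid Y_1\}\le(1+\eta)^4\rho_\varepsilon^2+Cw^2\ell^{-4}=\{(1+\eta)^4+o(1)\}\rho_\varepsilon^2.$$

Finally,

$$\tilde\theta-\frac{\hat t}{\tilde A}-\theta=\frac{t-\hat t}{A}+\hat t\,\frac{\tilde A-A}{A\tilde A}.$$

The last term is $O(w^2N)=o(\rho_\varepsilon)$ by (3) and (6). As $|A|\ge a$, the bound on $R_\varepsilon[\hat\theta_\eta;\mathcal G]$ follows. Letting $\eta\to0$ gives $R^*_\varepsilon[\mathcal G]\le(1+o(1))\rho_\varepsilon/a$.

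2. *The lower bound for $\beta\ge1/2$.* Let $\hat\theta$ be any estimator in model (1), and put $R=R_\varepsilon[\hat\theta;\mathcal G]$. Fix $\eta>0$ and $z>1$. We use $\hat\theta$ to construct an estimator in model (7) with level $\varepsilon/(1+\eta)$ and radius $L/(1+\eta)$. By (8), the minimax risk in that model is $\rho_\varepsilon/(1+\eta)$.

Split the observation so that the second copy has level $\varepsilon$, and compute $\tilde t$ from the first copy. By Lemma 3, $t'=t-\tilde t$ is Gaussian with mean and standard deviation $O(\rho_\varepsilon)$. Let $J$ be the Fejér density with $\widehat J(\omega)=(1-|\omega|/\Omega)_+$, and let $J=\delta_0$ if $\Omega=\infty$. By (IV), choose $G$ with $\|aG\|_*<\eta L/(1+\eta)$.

Transform the second copy as follows. Subtract $\tilde tK_\Omega$, convolve with $J$, and add independent noise to restore white noise of level $\varepsilon$. Then apply the multiplier $\widehat K/|\widehat K|$, translate by $1/2$, and add the known function $a\mathsf K(U_{1/2}-G)$. With $\theta=1/2-t'/a$, the resulting signal is $\mathsf K(f+q)$, where

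$$f=a(U_\theta-G)+(J*v)(\cdot-\tfrac12),\qquad q=t'J(\cdot-\tfrac12)-a(U_\theta-U_{1/2}).$$

Suppose that $|t'|\le z\rho_\varepsilon$ and that $\varepsilon$ is small. Then $\theta\in[0,1]$. By (III), $f\in\mathcal G$, and the seminorm of its smooth part is bounded by a constant strictly less than $L$. Moreover, $a(U_\theta-U_{1/2})$ is $t'$ times the uniform density on the interval between $\theta$ and $1/2$.

If $\beta>1/2$, it follows that $|\widehat q|\le C|t'|\min(1,|t'\omega|)$, and $|t'|\le w$. By Lemma 6, $f+q_0\in\mathcal G$ has change-point $\theta$, and $\|\mathsf Kq_1\|_2=o(\varepsilon)$.

If $\beta=1/2$, then $|t'|\le1/\Omega$ and $|\widehat q|\le C|t'|\min\{|\omega|/\Omega,\,1,\,|t'\omega|^{-1}\}$. Therefore

$$\|\mathsf Kq\|_2^2\le Ct'^2\Big(1+\ln\frac1{\Omega|t'|}\Big)\le Cz^2\rho_\varepsilon^2\ln\ell=o(\varepsilon^2).$$

Here we used that the middle expression increases in $|t'|$, and that $\rho_\varepsilon^2\asymp\varepsilon^2/\ell$.

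In both cases, conditionally on the first copy, the transformed observation is within $o(1)$ in total variation of an observation (1) from a member of $\mathcal G$ with change-point $\theta$. Apply $\hat\theta$ to it. Project $a(1/2-\hat\theta)$ on $[-z\rho_\varepsilon,z\rho_\varepsilon]$ and add $\tilde t$. Bounding the risk of this estimator of $t$ gives

$$\frac{\rho_\varepsilon^2}{(1+\eta)^2}\le a^2R^2+4z^2\rho_\varepsilon^2\,o(1)+4\sup_{t,v}\mathbb E\{t'^2\mathbf 1(|t'|>z\rho_\varepsilon)\}.$$

Since $\mathbb Et'^4\le C\rho_\varepsilon^4$, the last term is at most $C\rho_\varepsilon^2/z^2$. The $o(1)$ term does not depend on $\hat\theta$. Take the infimum over $\hat\theta$, and let $\varepsilon\to0$, then $z\to\infty$, then $\eta\to0$. This proves the first part of the theorem.

3. *The singular case.* By (IV), $\mathcal G$ contains a family $a(U_\theta-G)$, $\theta\in[0,1]$, with $G$ fixed. Subtracting a known function and dividing by $a$ turns this submodel into (4) with $s=\varepsilon/a$. Hence $R^*_\varepsilon[\mathcal G]\ge R^\circ(\varepsilon/a)$.

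For the upper bound take arbitrary sequences $\varepsilon_n\to0$ and $f_n\in\mathcal G$, and drop the index $n$. Recall that $N=1/\varepsilon$. Put

$$s=\varepsilon/|A|,\qquad\delta=s^{1/H},\qquad T=1/(N\delta),\qquad g(\omega)=1-\widehat\phi(\omega/N).$$

Then $T\ge c\varepsilon^{1-1/H}\to\infty$. Also $2/\delta=2T/\varepsilon\le T^p$ for some fixed $p$.

The function $V_0$ is integrable and has Fourier transform $g(\omega)/(-2\pi i\omega)$. Consequently

$$\mathbb ES(u)=A\int kg\,\frac{\cos2\pi\omega(u-\theta)}{(2\pi\omega)^2}\,d\omega+B(u),\qquad B(u)=\langle\mathsf K^*\mathsf Kv,V_u\rangle.$$

By (III), $\|\mathsf K^*\mathsf Kv\|_*\le C$. Expand $g=\sum_{j\ge0}\Delta(\cdot/2^jN)$ and apply (II) to each term, noting that $M/\Phi(M)\le C/M$ for every class. This gives $|B|\le CN^{-2}$ and $|B'|\le CN^{-1}$. Hence $b(x)=A\varepsilon^{-2}\{B(\theta+\delta x)-B(\theta)\}$ satisfies

$$|b(x)|\le C|A|\varepsilon^{-1}\delta\min(|x|,T)\le C\varepsilon^{1/H-1}\min(|x|,T).\tag{15}$$

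The last step uses $|A|\ge a$ and $H<1$, so the bound is uniform in the amplitude.

For $j=1,2$, define $D^{(j)}$ by (10) with $kg^j$ in place of $k$. Then

$$A\varepsilon^{-2}\{S(\theta+\delta x)-S(\theta)\}=X(x)-\mu(x),\qquad\mu=\tfrac12D^{(1)}-b,$$

where $X$ is a centered Gaussian process whose increments have variance $D^{(2)}$. We have $g=0$ for $|\omega|\le N$ and $g=1$ for $|\omega|\ge2N$. The substitution $y=\omega\delta x$ and Assumption K give

$$D^{(j)}(x)\asymp\min(|x|,T)^{2H},\qquad0\le D^{(0)}(x)-D^{(j)}(x)\le Cx^2T^{2\beta-1}.\tag{16}$$

Pass to a subsequence along which $D^{(0)}\to D$, as in the proof of Lemma 2. Since $2H\ge1$, (15) and (16) show that $X$ and $\mu$ satisfy the hypotheses of Lemma 5 on $\mathcal I=[(-1-\theta)/\delta,(2-\theta)/\delta]$.

Lemma 1 applies with $e\le C\ell\varepsilon^{1/2-\beta}$. Put $\lambda=\tilde A/A$ on the event (3), and $\lambda=1$ otherwise. On the event (3), the variable $(\hat\theta_{\rm s}-\theta)/\delta$ is exactly the ratio $Z_n$ of Lemma 5. Off it, $|\hat\theta_{\rm s}-\theta|\le2$. By Lemma 5, (11) and the lower bound in Lemma 2,

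$$\mathbb E_f(\hat\theta_{\rm s}-\theta)^2\le(1+o(1))R^\circ(\varepsilon/|A|)^2+O(\varepsilon^5).$$

The function $R^\circ$ is nondecreasing, and $R^\circ(\varepsilon/a)^2\ge c\varepsilon^4$. The right-hand side is therefore at most $(1+o(1))R^\circ(\varepsilon/a)^2$. Since the sequences were arbitrary, $R_\varepsilon[\hat\theta_{\rm s};\mathcal G]\le(1+o(1))R^\circ(\varepsilon/a)$. $\square$

PROOF OF THEOREMS 2 AND 3. Combine Theorem 1 with Lemmas 2–4. Under Condition T, $I_\varepsilon\sim2\kappa^2N^{1-2\beta}/(2\beta-1)$ if $\beta>1/2$. If $\beta=1/2$, then $I_\varepsilon\sim2\kappa^2\ln(\Omega/N)$, and $\ln(\Omega/N)$ is equivalent to $m\ell/(m+1)$ for $\mathcal F_m$ and to $\ell$ for $\mathcal A_\nu$. $\square$

## REFERENCES

[1] BOYSEN, L., BRUNS, S. and MUNK, A. (2009). Jump estimation in inverse regression. *Electron. J. Stat.* **3** 1322–1359.

[2] CHERNOYAROV, O. V., DACHIAN, S. and KUTOYANTS, YU. A. (2018). On parameter estimation for cusp-type signals. *Ann. Inst. Statist. Math.* **70** 39–62.

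[3] DONOHO, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

[4] DONOHO, D. L., LIU, R. C. and MACGIBBON, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* **18** 1416–1437.

[5] DONOHO, D. L. and LOW, M. G. (1992). Renormalization exponents and optimal pointwise rates of convergence. *Ann. Statist.* **20** 944–970.

[6] GILL, R. D. and LEVIT, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[7] GOLDENSHLUGER, A., JUDITSKY, A., TSYBAKOV, A. and ZEEVI, A. (2008). Change-point estimation from indirect observations. 1. Minimax complexity. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 787–818.

[8] GOLDENSHLUGER, A., JUDITSKY, A., TSYBAKOV, A. and ZEEVI, A. (2008). Change-point estimation from indirect observations. 2. Adaptation. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 819–836.

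[9] GOLDENSHLUGER, A., TSYBAKOV, A. and ZEEVI, A. (2006). Optimal change-point estimation from indirect observations. *Ann. Statist.* **34** 350–372.

[10] GOLUBEV, G. K. and LEVIT, B. Y. (1996). Asymptotically efficient estimation for analytic distributions. *Math. Methods Statist.* **5** 357–368.

[11] IBRAGIMOV, I. A. and HASMINSKII, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer, New York.

[12] KORDZAKHIA, N., KUTOYANTS, YU., NOVIKOV, A. and HIN, L.-Y. (2017). On a representation of fractional Brownian motion and the limit distributions of statistics arising in cusp statistical models. arXiv:1705.01287.

[13] KOROSTELEV, A. P. (1987). On minimax estimation of a discontinuous signal. *Theory Probab. Appl.* **32** 727–730.

[14] NEMIROVSKI, A. (2000). Topics in non-parametric statistics. In *Lectures on Probability Theory and Statistics. Lecture Notes in Math.* **1738**. Springer, Berlin.

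[15] NEUMANN, M. H. (1997). Optimal change-point estimation in inverse problems. *Scand. J. Statist.* **24** 503–521.

[16] RUBIN, H. and SONG, K.-S. (1995). Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. *Ann. Statist.* **23** 732–739.

[17] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.
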